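\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\zD}{\Delta}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\ot}{\otimes}
\newcommand{\shHom}{\mathcal{H}\mathrm{om}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}\mathrm{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\per}{\mathsf{per}}
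\newcommand{\recoll}[3]{\xymatrix@C=2.6pc{
 {#1} \ar[r]^-{i_*} &
 {#2} \ar@/_1.5pc/[l]_-{i^*} \ar@/^1.5pc/[l]^-{i^!} \ar[r]^-{j^*} &
 {#3} \ar@/_1.5pc/[l]_-{j_!} \ar@/^1.5pc/[l]^-{j_*} }}

\begin{document}

\title[Recollements from surface cuts and a bimodule of paths]
{Recollements from surface cuts\\ and a bimodule of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Jin and Schroll proved that cutting a graded marked surface along arcs
of a dissection yields a recollement of partially wrapped Fukaya categories.
We give a short proof of their theorem, valid over any field. The category of
the cut surface is embedded by an explicit bimodule spanned by paths. As a
complex, this bimodule is a direct sum of complexes of dimension at most two,
so its cohomology can be read off. No resolution of algebras, homological
epimorphism or Koszul duality is needed.
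\end{abstract}

\maketitle

\section*{Introduction}

Partially wrapped Fukaya categories of surfaces can be studied with quivers
and relations: a dissection $\zD$ of a graded marked surface $(S,M)$ presents
the category $\W(S,M,\eta(\zD))$ as the perfect derived category of a graded
gentle algebra \cite{HKK17,LP20}. A subset $L\subset\zD$ determines two more
surfaces. One is the surface $S_L$ obtained by cutting along $L$, and the
other is the surface $S(L)$ of the ribbon graph $L$. The main theorem of
Chang, Jin and Schroll \cite{CJS} links the three categories by a recollement
in the sense of \cite{BBD}.

In this paper we give a simpler proof of that theorem, in the following form.

\begin{theoremA}[Theorem \ref{Thm:Fukaya}]\label{ThmA}
Let $(S,M,\zD)$ be a graded marked surface without $\bullet$-punctures, and
let $L\subset\zD$. If $(S(L),M(L))$ has no interior marked points, then over
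any field there is a recollement
\[
\recoll{\W(S_L,M_L,\eta(\zD_L))}{\W(S,M,\eta(\zD))}{\W(S(L),M(L),\eta(L)).}
\]
If in addition $(S,M)$ has no interior marked points, then neither has
$(S_L,M_L)$.
\end{theoremA}

The case where $(S,M)$ has no interior marked points is
\cite[Theorem 4.1]{CJS}. Allowing $\circ$-punctures, that is, fully wrapped
boundary components, needs no separate argument. As in \cite{CJS}, the
substance of the theorem lies in a statement about algebras, which we also
prove in full (compare \cite[Theorem 2.10]{CJS}).

\begin{theoremA}[Theorem \ref{Thm:algebra}]\label{ThmB}
Let $A$ be a graded quadratic monomial algebra over any field, $e$ a sum of
distinct vertex idempotents, and $A_e$ the graded quadratic monomial algebra
of Definition \ref{Def:Ae}. There is a recollement
\[
\recoll{\D(A_e)}{\D(A)}{\D(eAe)}
\]
with $i_*={?}\ot^{\bf L}_{A_e}X$, where $X$ is the bimodule of Definition
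\ref{Def:X}.
\end{theoremA}

The proof in \cite{CJS}, which is also the one reported in the recent survey
\cite{S26}, replaces $A$ by a dg algebra with an extra arrow for every chain
of relations through $e$. This replacement is shown to be quasi-isomorphic to
$A$ by an averaged homotopy, which requires characteristic zero
\cite[Remark 2.6]{CJS}, and then to map to $A_e$ by a homological epimorphism.
We leave $A$ unchanged. Our bimodule $X$ is spanned by pairs $(w,m)$ of a path
and an integer, with
\[
b\cdot(w,m)\cdot a=(bwa,\,v(b)+m),\qquad d(w,m)=\pm(w,m-1),
\]
where $v(b)$ counts the visits of $b$ to the vertices of $e$. A path $w$
occurs with at most two values of $m$, and it occurs with exactly one if and
only if it is a basis element of $A_e$. So the cohomology of $X$ is $A_e$, and
Theorem \ref{ThmB} follows quickly.

The passage to surfaces is shorter too. We cut along all of $L$ at once,
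polygon by polygon, which removes the case analysis and the comparison of
different orders of cutting in \cite[Section 3]{CJS}. The properness of $A_e$
comes out of the recollement, so it does not have to be established beforehand
by a study of cycles.

We remark that identifying a category through a bimodule is the standard
method of derived Morita theory \cite{Keller94}. As a right $A$-module, $X$ is
a small model of the cone of $(1-e)Ae\ot^{\bf L}_{eAe}eA\to(1-e)A$, familiar
from dg and derived quotients \cite{Drinfeld,BCL,KY}. Its shape is suggested
by the resolutions of monomial algebras by overlapping relations
\cite{Anick,Bardzell}. What we add is the strict left action of $A_e$ on this
model, which we have not found in the literature. The algebra $A_e$ and the
graded cut are due to \cite{CJS}. Earlier localisation results for surfaces
appear in \cite[Section 3.5]{HKK17}, \cite{Dyckerhoff} and \cite{CS}. For
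ungraded gentle algebras, semiorthogonal decompositions are described by cuts
in \cite{KS,HLZ}, and localisation at a closed curve is treated in
\cite{Bodin}. We use none of these results. We do not revisit the applications
to exceptional sequences and silting objects given in \cite{CJS}.

\section*{Conventions}

The field $k$ is arbitrary. Paths are read from left to right, $t(w)$ is the
target of a path $w$, and $|w|$ is the sum of the degrees of its arrows.
Modules are right modules unless stated otherwise, and graded algebras carry
the zero differential. Statements of \cite{CJS} are numbered as in the arXiv
version.

\section{Preliminaries}

\subsection{DG algebras}

We refer to \cite{Keller94} for the derived category $\D(A)$ of a dg algebra
$A$ and the thick subcategory $\per(A)$ generated by $A$. A dg module $P$ is
\emph{K-projective} if the complex $\shHom_A(P,N)$ is acyclic for all acyclic
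$N$. Every dg module is quasi-isomorphic to such a $P$, and $P\ot_A{?}$
preserves quasi-isomorphisms.

The algebra $A$ is \emph{proper} if its total cohomology is
finite-dimensional, and \emph{homologically smooth} if it is perfect as a
bimodule. Over a homologically smooth $A$, every dg module $N$ with
finite-dimensional total cohomology is perfect. Indeed, $N=N\ot^{\bf L}_AA$
lies in the thick subcategory generated by the perfect module $N\ot_kA$.

\subsection{Recollements}

A \emph{recollement} \cite{BBD} consists of triangle functors
$i_*\colon\T'\to\T$ and $j^*\colon\T\to\T''$ in adjoint triples
$(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$, such that $i_*,j_!,j_*$ are fully
faithful, $j^*i_*=0$, and the units and counits give triangles
\begin{equation}\label{eq:triangles}
j_!j^*N\to N\to i_*i^*N\to,\qquad i_*i^!N\to N\to j_*j^*N\to
\end{equation}
for all $N\in\T$. A triangle functor with fully faithful left and right
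adjoints forms a recollement together with the inclusion of its kernel; see
\cite[Sections 4.9 and 4.13]{Krause}. We need the usual instance of this.

\begin{Ex}\label{Ex:idem}
Let $e$ be an idempotent of degree zero in a graded algebra $A$. The functor
$j^*\colon\D(A)\to\D(eAe)$, $N\mapsto Ne$, has adjoints
$j_!={?}\ot^{\bf L}_{eAe}eA$ and $j_*=\RHom_{eAe}(Ae,?)$. They are fully
faithful, since multiplying either by $e$ gives the identity functor. Hence
there is a recollement of $\D(A)$ with right term $\D(eAe)$ and left term
\[
\N=\{N\in\D(A)\mid Ne\text{ is acyclic}\}.
\]
\end{Ex}

\subsection{Graded marked surfaces and their algebras}\label{Sec:surfaces}

We use the model of \cite{HKK17,LP20,OPS18,PPP} in the notation of
\cite[Section 1.5]{CJS}. A \emph{marked surface} $(S,M)$ is a compact oriented
surface, possibly disconnected, with a finite set $M$ of points coloured
$\circ$ or $\bullet$. Both colours occur on every boundary component, and they
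alternate along it. Interior marked points are called \emph{punctures}.

An \emph{admissible dissection} $\zD$ is a set of arcs between $\circ$-points,
disjoint away from their endpoints, which cuts $S$ into polygons with one
$\bullet$-point each. Every arc provides two \emph{sides} of polygons. A
polygon whose $\bullet$-point lies on $\partial S$ also has one boundary
segment, which we do not count as a side. Components of $S$ containing no arc
are disregarded. A \emph{corner} is the angle between two successive sides of
a polygon, oriented anticlockwise about its vertex. If each corner $\za$ is
given a degree $|\za|\in\mathbb Z$, then $(S,M,\zD)$ is a \emph{graded marked
surface}.

The graded gentle algebra $A(\zD)$ has the arcs as vertices and the corners as
arrows. A path $\za\zb$ is a relation when $\za$ arrives at one end of an arc
and $\zb$ leaves from the other end. This definition can be read in the
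polygons or at the $\circ$-points:
\begin{enumerate}
\item[(P)] $\za\zb$ is a relation if and only if $\zb$ is the corner following
$\za$ in a polygon.
\item[(V)] The non-zero paths of positive length are the anticlockwise angles
between ends of arcs at a $\circ$-point, winding any number of times if the
point is a puncture. The product of two angles is their concatenation if the
second starts at the arc end where the first stops, and is zero otherwise.
\end{enumerate}
By (V), $A(\zD)$ is proper if and only if there is no $\circ$-puncture.

The following theorem is all we use about Fukaya categories, which we take to
be triangulated and idempotent complete. It is also the starting point of
\cite{CJS}.

\begin{Thm}[{\cite[Section 3.4]{HKK17}, \cite[Section 3]{LP20}}]\label{Thm:HKK}
If $(S,M,\zD)$ has no $\bullet$-punctures, then $A(\zD)$ is homologically
smooth and $\per(A(\zD))$ is triangle equivalent to the partially wrapped
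Fukaya category $\W(S,M,\eta(\zD))$, where $\eta(\zD)$ is the line field given
by the grading.
\end{Thm}

\section{Recollements arising from a bimodule of paths}

Let $A=kQ/\langle I\rangle$, where $Q$ is a graded quiver with finitely many
vertices and $I$ is a set of paths of length two. Fix $L\subset Q_0$ and put
$e=\sum_{i\in L}e_i$.

\begin{Def}[{\cite[Definition 2.8]{CJS}}]\label{Def:Ae}
The graded quadratic monomial algebra $A_e$ has vertex set $Q_0\setminus L$.
It has an arrow $[u]$ of degree $|u|-s+1$ for each path $u=\za_1\cdots\za_s$,
$s\ge1$, which starts and ends outside $L$ and satisfies $t(\za_i)\in L$ and
$\za_i\za_{i+1}\in I$ for all $i<s$. A path $[u][u']$ is a relation when the
last arrow of $u$ followed by the first arrow of $u'$ lies in $I$.
\end{Def}

The main result of this section is the following. Here $\Top(e_jA)$ denotes
the one-dimensional quotient of $e_jA$ on which all arrows act as zero.

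\begin{Thm}\label{Thm:algebra}
There is a recollement
\begin{equation}\label{eq:main}
\recoll{\D(A_e)}{\D(A)}{\D(eAe)}
\end{equation}
with $j_!,j^*,j_*$ as in Example \ref{Ex:idem}, such that $i_*Y$ and $Y$ have
the same cohomology for all $Y$. Moreover $i^*(eA)=0$, and for $j\notin L$ we
have $i^*(e_jA)\cong e_jA_e$ and $i_*\Top(e_jA_e)\cong\Top(e_jA)$.
\end{Thm}

\subsection{The bimodule}

Let $w=\za_1\cdots\za_n$, $n\ge0$, be a path in $Q$ starting outside $L$. It
may be zero in $A$. We call an index $i$
\begin{itemize}
\item a \emph{visit} of $w$ if $1\le i\le n$ and $t(\za_i)\in L$,
\item a \emph{break} of $w$ if $1\le i<n$ and $\za_i\za_{i+1}\in I$.
\end{itemize}
Let $v(w)$ be the number of visits, and let $w_m$ be the initial part of $w$
ending at its $m$-th visit.

We call $w$ an \emph{$L$-path} if its breaks are exactly its visits. An
$L$-path ends outside $L$, since $n$ is not a break. Splitting it at the
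vertices outside $L$ gives a non-zero path $[u_1]\cdots[u_r]$ of $A_e$, and
every non-zero path of $A_e$ arises exactly once in this way. Thus \emph{the
$L$-paths $b$ form a basis of $A_e$}, with $\deg b=|b|-v(b)$. They multiply by
concatenation, the product being zero if there is a break at the junction.

\begin{Def}\label{Def:X}
A \emph{marked path} is a pair $(w,m)$, where $w$ is a path starting outside
$L$, $0\le m\le v(w)$, and every visit before the $m$-th is a break (an empty
condition for $m\le1$). Its degree is $|w|-m$. It is \emph{null} if $w$ has a
break which is not among its first $m$ visits.

Let $X$ be the graded vector space with basis the marked paths, modulo the
null ones. For an $L$-path $b$ and a path $a$ of $Q$, put
\begin{gather*}
b\cdot(w,m)=(bw,\,v(b)+m),\qquad (w,m)\cdot a=(wa,\,m),\\
d(w,0)=0,\qquad d(w,m)=(-1)^{|w_m|-m}\,(w,m-1)\quad\text{for }m\ge1.
\end{gather*}
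Products of paths which are not composable are zero.
\end{Def}

\begin{Ex}
Let $Q$ have arrows $\za\colon1\to2$ and $\zb\colon2\to1$ of degree zero, and
let $I=\{\za\zb\}$ and $L=\{2\}$. The $L$-paths are the powers of $y=\za\zb$,
so $A_e=k[y]$ with $\deg y=-1$. Up to signs, $X$ is the complex
\[
\cdots\xrightarrow{\ \zb\za\ }e_2A\xrightarrow{\ \zb\za\ }e_2A
\xrightarrow{\ \za\ }e_1A,
\]
whose term in degree $-m<0$ is generated by $((\za\zb)^{m-1}\za,m)$. The
element $y$ acts one step to the left, by $\zb\colon e_1A\to e_2A$ on the last
term and by the identity on the others.
\end{Ex}

\begin{Lem}\label{Lem:bimodule}
$X$ is a dg $A_e$-$A$-bimodule.
\end{Lem}

\begin{proof}
The first $v(b)+m$ visits of $bwa$ are the visits of $b$, all of which are
breaks, followed by the first $m$ visits of $w$. So the two actions take
marked paths to marked paths and null ones to null ones. The same is clear for
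$d$. Hence the formulas are well defined on $X$. The actions respect degrees
and commute, and $d$ has degree one.

If $a$ contains a relation, then $wa$ has a break beyond the end of $w$, so
$(wa,m)$ is null. If two $L$-paths $b,b'$ have a break at their junction, this
break is not a visit, so $b\cdot(b'\cdot(w,m))$ is null. Therefore $X$ is a
graded $A_e$-$A$-bimodule.

Let $x=(w,m)$. If $m\ge2$, then $(w,m-2)$ is null because the $(m-1)$-st visit
is a break. Thus $d^2=0$. For $m\ge1$ we have $(bwa)_{v(b)+m}=bw_m$, which
gives
\[
d(bxa)=(-1)^{\deg b}\,b\,d(x)\,a.
\]
For $m=0$ both sides vanish: either $v(b)=0$, or $(bwa,v(b)-1)$ is null
because the last visit of $b$ is a break.
\end{proof}

\subsection{The induced recollement}

Consider the cycle $\xi=\sum_{j\notin L}(e_j,0)\in X$ of degree zero. The next
two lemmas describe $X$ from the left and from the right.

\begin{Lem}\label{Lem:left}
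The map $A_e\to X$, $b\mapsto b\xi=(b,v(b))$, is a quasi-isomorphism of left
dg $A_e$-modules.
\end{Lem}

\begin{proof}
The differential does not change $w$, so the complex $X$ has one direct
summand for each path $w$. If $(w,m)$ is a non-null marked path, the breaks of
$w$ are its first $m$ or its first $m-1$ visits. Hence the summand of $w$ is
zero unless the breaks of $w$ are exactly its first $r$ visits, for some
$0\le r\le v(w)$. If $r<v(w)$, the summand is the acyclic complex
\[
k\,(w,r+1)\xrightarrow{\ \pm1\ }k\,(w,r).
\]
If $r=v(w)$, that is, if $w$ is an $L$-path, the summand is $k\,(w,v(w))$.
\end{proof}

\begin{Lem}\label{Lem:right}
The dg $A$-module $X$ is K-projective. For $N\in\N$, the evaluation
$\shHom_A(X,N)\to N$, $\phi\mapsto\phi(\xi)$, is a quasi-isomorphism of
complexes.
\end{Lem}

\begin{proof}
Let $X_m$ be the span of the marked paths with second entry $m$. Then
$X=\bigoplus_{m\ge0}X_m$ as a graded $A$-module, $dX_m\subset X_{m-1}$, and
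$X_0=\xi A\cong(1-e)A$. Let $m\ge1$ and write $w=pa$ with $p=w_m$. Definition
\ref{Def:X} imposes no condition at the $m$-th visit. So $(pa,m)$ is a
non-null marked path if and only if $(p,m)$ is one and $a\ne0$ in $A$. Hence
$X_m$ is a direct sum of shifts of modules $e_{t(p)}A$ with $t(p)\in L$,
generated by these elements $(p,m)$.

It follows that $\shHom_A(X/X_0,N)$ is acyclic for $N\in\N$. Indeed, after
shifting $N$ it suffices to find a null-homotopy $h$ of a chain map
$\phi\colon X/X_0\to N$. Define $h$ on the generators $x=(p,m)$ by induction
on $m$: the element $\phi(x)-h(dx)$ is a cycle of the acyclic complex
$Ne_{t(p)}$, and we take $h(x)\in Ne_{t(p)}$ with this boundary.

The restriction $\shHom_A(X,N)\to\shHom_A(X_0,N)=N(1-e)$ is thus surjective
with acyclic kernel, and the inclusion $N(1-e)\subset N$ is a
quasi-isomorphism. This proves the second claim. Taking $N$ acyclic gives the
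first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:algebra}]
Let $F={?}\ot^{\bf L}_{A_e}X$. Its right adjoint is $G=\shHom_A(X,?)$, as $X$
is K-projective over $A$. By Example \ref{Ex:idem}, we obtain \eqref{eq:main}
with $i_*=F$ once we show that $F$ is an equivalence from $\D(A_e)$ onto $\N$.

Let $Y$ be a K-projective dg $A_e$-module. By Lemma \ref{Lem:left}, the map
\[
\sigma\colon Y\to Y\ot_{A_e}X=FY,\qquad y\mapsto y\ot\xi,
\]
is a quasi-isomorphism of complexes. Since $e_j\xi=\xi e_j$ for $j\notin L$,
it is the direct sum of quasi-isomorphisms $Ye_j\to(FY)e_j$ and $0\to(FY)e$.
In particular $FY\in\N$.

The unit $Y\to GFY$ followed by evaluation at $\xi$ equals $\sigma$. So the
unit is invertible by Lemma \ref{Lem:right}. Consequently $G$ annihilates the
cone of the counit $FGN\to N$. For $N\in\N$ this cone lies in $\N$, so it is
acyclic, again by Lemma \ref{Lem:right}. This proves the equivalence.

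For the last assertions, note that
$\Hom(i^*(e_jA),Y)=\mathrm H^0((FY)e_j)$. This is zero for $j\in L$, and
naturally isomorphic to $\mathrm H^0(Ye_j)=\Hom(e_jA_e,Y)$ otherwise, which
determines $i^*(e_jA)$. Finally, the marked paths of positive length span a dg
sub-bimodule of $X$ with quotient $\bigoplus_{j\notin L}ke_j$. The quotient
map induces $F\Top(e_jA_e)\to\Top(e_jA)$, and this is a quasi-isomorphism
because its composite with $\sigma$ is one.
\end{proof}

\section{Recollements arising from surface cuts}

Let $(S,M,\zD)$ be a graded marked surface, with punctures of both colours
allowed, and let $L\subset\zD$. We first state the result, which is
\cite[Theorem 3.1]{CJS} over an arbitrary field, and then recall the two
surfaces occurring in it.

\begin{Thm}\label{Thm:cut}
Let $A=A(\zD)$ and let $e$ be the idempotent of $L$. Then $A(\zD_L)\cong A_e$
and $A(L)\cong eAe$ as graded algebras. Hence there is a recollement
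\[
\recoll{\D(A(\zD_L))}{\D(A(\zD))}{\D(A(L)).}
\]
\end{Thm}

\begin{Def}[{\cite[Definitions 3.5 and 3.8, Remark 3.3]{CJS}}]\label{Def:cut}
\leavevmode
\begin{enumerate}[\rm(1)]
\item The \emph{graded cut surface} $(S_L,M_L,\zD_L)$ is obtained by cutting
$S$ along the arcs of $L$ and contracting each of the resulting copies of
these arcs to a $\circ$-point. The other arcs form $\zD_L$. When a contraction
merges two corners $\za$ and $\zb$, the new corner has degree
$|\za|+|\zb|-1$.
\item The ends of the arcs of $\zD$ are ordered linearly at each boundary
$\circ$-point and cyclically at each $\circ$-puncture. Keep only the arcs of
$L$ and their endpoints, restrict these orders, and give each angle the sum of
the degrees of the corners it comprises. The graded marked surface of this
ribbon graph is $(S(L),M(L),L)$.
\end{enumerate}
\end{Def}

Cutting along an arc undoes the gluing of its two sides. So $S_L$ is built
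from the polygons of $\zD$ by contracting every side belonging to $L$ and
gluing the other sides as before, whether we treat the arcs of $L$ one at a
time or all together. A polygon which loses all its sides becomes a component
without arcs and is disregarded. Every other polygon remains a polygon and
keeps its $\bullet$-point, on the boundary or in the interior as before. Thus
$\zD_L$ is admissible, and \emph{cutting creates no $\bullet$-puncture}.

\begin{proof}[Proof of Theorem \ref{Thm:cut}]
List the sides and corners of each polygon of $\zD$ in their linear or cyclic
order. A corner of $\zD_L$ corresponds to a segment
\[
\ell_0\xrightarrow{\ \za_1\ }\ell_1\xrightarrow{\ \za_2\ }\cdots
\xrightarrow{\ \za_s\ }\ell_s
\]
of such a list with $\ell_0,\ell_s\notin L$ and
$\ell_1,\dots,\ell_{s-1}\in L$. It arises from $s-1$ contractions, so its
degree is $|\za_1\cdots\za_s|-s+1$. By (P), these segments are exactly the
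arrows of $A_e$. One new corner follows another precisely when its first old
corner follows the last old corner of the other. By (P) again, the relations
are those of $A_e$. Hence $A(\zD_L)\cong A_e$.

By (V), both $eAe$ and $A(L)$ have as a basis the idempotents of $L$ and the
angles between ends of arcs of $L$, with the same degrees and products. The
recollement is now given by Theorem \ref{Thm:algebra}.
\end{proof}

\begin{Rem}
The description of $S(L)$ as a cut in \cite[Theorem 3.1]{CJS} can be seen in
the same way. The dual dissection $\zD^*$ has one polygon for each
$\circ$-point. Its sides correspond to the ends of arcs at that point, and its
corners have degrees $1-|\za|$. Cutting along $\zD^*\setminus L^*$ deletes the
ends of the arcs outside $L$, and merges corners of degrees $1-|\za|$ and
$1-|\zb|$ into one of degree $1-|\za|-|\zb|$. The result is therefore dual to
the graded ribbon graph $L$.
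\end{Rem}

\section{Application to Fukaya categories of surfaces}

We can now prove the main theorem.

\begin{Thm}\label{Thm:Fukaya}
Let $(S,M,\zD)$ be a graded marked surface without $\bullet$-punctures, and
let $L\subset\zD$. If $(S(L),M(L))$ has no punctures, there is a recollement
\[
\recoll{\W(S_L,M_L,\eta(\zD_L))}{\W(S,M,\eta(\zD))}{\W(S(L),M(L),\eta(L)).}
\]
If in addition $(S,M)$ has no punctures, then neither has $(S_L,M_L)$.
\end{Thm}

It remains to restrict \eqref{eq:main} to perfect objects. The argument is of
a standard kind; compare \cite{AKLY}.

\begin{Prop}\label{Prop:per}
In the setting of Theorem \ref{Thm:algebra}, suppose that $A$ and $eAe$ are
homologically smooth and that $Ae$ is finite-dimensional. Then \eqref{eq:main}
restricts to a recollement of $\per(A)$ by $\per(A_e)$ and $\per(eAe)$. If $A$
is proper, so is $A_e$.
\end{Prop}

\begin{proof}
It suffices to show that each of the six functors sends the free module of
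rank one to a perfect object. We have $j_!(eAe)=eA$ and $i^*A\cong A_e$. The
module $j^*A=Ae$ is finite-dimensional, hence perfect over the smooth algebra
$eAe$. As $eAe$ is finite-dimensional, it follows that
$j_*(eAe)=\RHom_{eAe}(Ae,eAe)$ has finite-dimensional total cohomology, so it
is perfect over the smooth algebra $A$. The triangles \eqref{eq:triangles} for
$N=A$ now show that $i_*A_e\cong i_*i^*A$ and $i_*i^!A$ are perfect. Hence so
is $i^!A\cong i^*i_*i^!A$.

If $A$ is proper, the perfect module $i_*A_e$ has finite-dimensional total
cohomology. By Theorem \ref{Thm:algebra}, this cohomology is $A_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Fukaya}]
Let $A=A(\zD)$ and let $e$ be the idempotent of $L$. None of the three
surfaces has a $\bullet$-puncture, since cutting creates none. By Theorems
\ref{Thm:HKK} and \ref{Thm:cut}, the algebras $A_e$, $A$ and $eAe$ are
homologically smooth, and their perfect categories are the three Fukaya
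categories in the statement. An endpoint of an arc of $L$ lying in the
interior of $S$ would be a puncture of $S(L)$. So all these endpoints lie on
$\partial S$, and $Ae$ is finite-dimensional by (V). Proposition
\ref{Prop:per} gives the recollement.

If $(S,M)$ has no punctures, then $A$ is proper. Hence $A(\zD_L)\cong A_e$ is
proper, and $(S_L,M_L)$ has no $\circ$-punctures either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLY}
L.~Angeleri H\"ugel, S.~Koenig, Q.~Liu and D.~Yang,
\emph{Ladders and simplicity of derived module categories},
J. Algebra \textbf{472} (2017), 15--66.

\bibitem{Anick}
D.~J.~Anick, \emph{On the homology of associative algebras},
Trans. Amer. Math. Soc. \textbf{296} (1986), 641--659.

\bibitem{Bardzell}
M.~J.~Bardzell, \emph{The alternating syzygy behavior of monomial algebras},
J. Algebra \textbf{188} (1997), 69--89.

\bibitem{BBD}
A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
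Ast\'erisque \textbf{100} (1982).

\bibitem{Bodin}
P.~Bodin, \emph{Recollements for graded gentle algebras from spherical band
objects}, arXiv:2407.04374.

\bibitem{BCL}
C.~Braun, J.~Chuang and A.~Lazarev,
\emph{Derived localisation of algebras and modules},
Adv. Math. \textbf{328} (2018), 555--622.

\bibitem{CJS}
W.~Chang, H.~Jin and S.~Schroll, \emph{Recollements of partially wrapped
Fukaya categories and surface cuts}, arXiv:2206.11196.

\bibitem{CS}
W.~Chang and S.~Schroll, \emph{A geometric realization of silting theory for
gentle algebras}, arXiv:2012.12663.

\bibitem{Drinfeld}
V.~Drinfeld, \emph{DG quotients of DG categories},
J. Algebra \textbf{272} (2004), 643--691.

\bibitem{Dyckerhoff}
T.~Dyckerhoff, \emph{$\mathbb A^1$-homotopy invariants of topological Fukaya
categories of surfaces}, arXiv:1505.06941.

\bibitem{HKK17}
F.~Haiden, L.~Katzarkov and M.~Kontsevich,
\emph{Flat surfaces and stability structures},
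Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{HLZ}
J.~Hu, Y.-Z.~Liu and T.~Zhao, \emph{Semi-orthogonal and derived decompositions
for gentle algebras}, arXiv:2608.21777.

\bibitem{KY}
M.~Kalck and D.~Yang, \emph{Relative singularity categories II: DG models},
arXiv:1803.08192.

\bibitem{Keller94}
B.~Keller, \emph{Deriving DG categories},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{KS}
J.~Kop\v{r}iva and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Semiorthogonal
decompositions for bounded derived categories of gentle algebras},
arXiv:2209.14496.

\bibitem{Krause}
H.~Krause, \emph{Localization theory for triangulated categories},
in: Triangulated categories, London Math. Soc. Lecture Note Ser. \textbf{375},
Cambridge Univ. Press, 2010, 161--235.

\bibitem{LP20}
Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of gentle algebras via
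Fukaya categories}, Math. Ann. \textbf{376} (2020), 187--225.

\bibitem{OPS18}
S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the
derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{PPP}
Y.~Palu, V.~Pilaud and P.-G.~Plamondon, \emph{Non-kissing and non-crossing
complexes for locally gentle algebras},
J. Comb. Algebra \textbf{3} (2019), 401--438.

\bibitem{S26}
S.~Schroll, \emph{On geometric models in representation theory},
arXiv:2601.14396.

\end{thebibliography}

\end{document}
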